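# Metastability of random maps on all time scales: a renewal approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a small perturbation of an expanding map with finitely many mixing components is approximated, in total variation and uniformly in time, by a single Markov chain on the set of components. For additive noise of size $\epsilon$ the error is $O(\epsilon\log\epsilon^{-1})$, and this order is attained. No energy barrier, restricted dynamics or hypothesis on the transition rates is needed. This strengthens the metastability and stochastic stability theorems of Marcondes and Vaienti. For additive noise with a fixed law, we also prove that the rescaled rates always converge, and we compute their limit.

**Keywords:** Metastability, Random perturbations, Expanding maps, Renewal theory, Resolvent approach

## 1. Introduction

A metastable system relaxes quickly inside one of several regions and passes from one region to another only rarely. It is usually described by fixing one slow time scale and letting the perturbation vanish. Such a limit loses the transitions that are rarer than the chosen scale, although these may determine the invariant measure. We show that, for perturbations of expanding maps, one finite Markov chain describes the system at all times, with an error of optimal order.

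### 1.1. Finite reductions of Markov processes

In the theory of Beltrán and Landim [BL], metastability means that the index of the well being visited converges, after a time change, to a Markov process. Landim, Marcondes and Seo [LMS] characterised this property by a condition $\mathfrak R_{\mathcal L}$ on resolvent equations. Several time scales are usually treated one after the other, as in [LX].

Berglund [Be] obtained an approximation uniform in time for noisy maps with finitely many attracting fixed points, assuming a large deviation principle and uniform positivity. This is the closest precedent for our Theorem 2.2, but it does not cover chaotic wells.

### 1.2. Perturbations of expanding maps

Keller and Liverani [KL2] gave a series for the exchange rate between two components, provided certain limits exist. They evaluated it when the components meet at a fixed point. For deterministic perturbations, the limit of the invariant density was found in [GHW] and the limiting jump process in [DW]. Annealed and quenched versions are in [BV] and [GP]. These last four papers prove limit theorems in which the asymptotic sizes of the holes are part of the hypotheses.

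Marcondes and Vaienti [MV] introduced the resolvent approach in this setting. Their main result, Theorem 3.5, shows that the resolvent is asymptotically constant on each well. It requires auxiliary maps confined to each component, and an energy barrier: the probability $q_\epsilon$ of leaving a component in one step must tend to zero uniformly. The barrier excludes, for instance, centred Gaussian noise.

Metastability follows in [MV] if, in addition, every well keeps a positive invariant mass and the mean jump rates converge. Their stochastic stability bound, Theorem 4.2, contains an unestimated term $\sum_i|\mu_\epsilon(I_i)-\pi(i)|$. The time scale and the rates in their examples are not computed.

### 1.3. A renewal approach

We obtain the following results.

1. Under the usual Lasota–Yorke hypotheses alone, one generator $Q_\epsilon$ describes the perturbed system at all times, including at equilibrium (Theorem 2.1). An analogue holds for general Markov chains (Theorem 2.2).
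2. The resolvent is asymptotically constant on suitable wells at every slow time scale, with no barrier. Condition $\mathfrak R_{\mathcal L}$ is equivalent to the convergence of the rescaled $Q_\epsilon$ (Theorem 3.1).
3. For additive noise with a fixed law, $Q_\epsilon/\epsilon$ converges to an explicit generator, however the singular orbits recur (Theorem 4.2). If these orbits stay away from the holes and the noise is bounded, the relative error is $O(\epsilon\log\epsilon^{-1})$ (Theorem 4.3).
4. The zero-noise limit is identified with a complete error bound, whose order cannot be improved (Section 5).

The proofs use regeneration, which goes back to Doeblin (see [Nu]). Splitting a fixed density off an evolved one is also familiar from coupling arguments in dynamics (see [KKM]). Here the splitting succeeds with probability close to one, simultaneously for all components. The resulting renewal equation is solved with constants that depend only on the number of components.

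### 1.4. Paper structure

Sections 2 to 5 state the results in the above order. Section 6 treats examples, Section 7 contains final remarks, and the proofs are in Section 8.

### 1.5. Notation

Let $S=\{1,\dots,\kappa\}$ with $\kappa\ge2$, and let $I$ be $[0,1]$ or the circle $\mathbb R/\mathbb Z$. The $BV$ norm is $\|f\|=\operatorname{var}f+\|f\|_1$, so that $\|f\|_\infty\le\|f\|$. For signed measures, $\|\cdot\|_1$ is the total variation norm.

We write $|A|$ for the largest absolute row sum of a matrix. A *generator* is a matrix with nonnegative off-diagonal entries and zero row sums. For a row vector $v$ and a family $p=(p_j)$, put $v\cdot p=\sum_jv_jp_j$. Constants $C$ do not depend on $\epsilon$, on time or on the starting point, and $\epsilon$ is always small.

## 2. A finite chain for all time scales

### 2.1. Perturbed maps

Let $T$ be a nonsingular map of $I$ with transfer operator $P$. Let $I_1,\dots,I_\kappa$ be a partition of $I$ into finite unions of intervals, and put $m(f)=(\int_{I_j}f)_{j\in S}$. The perturbation is a Markov chain $X_n=X_n^\epsilon$ whose kernel $K_\epsilon$ acts on densities through an operator $P_\epsilon$. We assume that, for some $\gamma\in(0,1)$, all $f\in BV$ and all $n\ge0$:

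**(B1)** There are probability densities $p_j\in BV$, vanishing outside $I_j$, with $\|P^nf-m(f)\cdot p\|\le C\gamma^n\|f\|$.

**(B2)** $\|P_\epsilon^nf\|\le C\gamma^n\|f\|+C\|f\|_1$.

**(B3)** $\|(P_\epsilon-P)f\|_1\le d_\epsilon\|f\|$, where $0<d_\epsilon\to0$.

Assumption (B1) says that the sets $I_j$ are invariant and that each carries a mixing measure $\mu_j=p_j\,dx$. The other two are the standard conditions of [KL1]. They allow deterministic perturbations. Without (B2), mass may concentrate at a periodic turning point [Ke, BK]. Put
$$\delta_\epsilon=d_\epsilon\log d_\epsilon^{-1},\qquad k_\epsilon=\lceil\log d_\epsilon/\log\gamma\rceil .$$

**Theorem 2.1.** *Assume (B1)–(B3). There is a generator $Q_\epsilon$ on $S$, with $|Q_\epsilon|\le Cd_\epsilon$, such that for all $f\in BV$ and all $n\ge0$,*
$$\big\|P_\epsilon^nf-m(f)(1+Q_\epsilon)^n\cdot p\big\|_1\le C(\delta_\epsilon+\gamma^n)\|f\|.\tag{2.1}$$
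*Every invariant probability density of $P_\epsilon$ is within $C\delta_\epsilon$ in $L^1$ of $\pi\cdot p$ for some stationary law $\pi$ of $Q_\epsilon$. Conversely, every stationary law is approximated in this way. The invariant density is unique if and only if the stationary law is unique.*

The nonzero entries of $Q_\epsilon$ may be of completely different orders. The constant $C$ does not depend on them.

### 2.2. General Markov chains

The same conclusion follows from a condition at one fixed time, on an arbitrary state space.

**Theorem 2.2.** *Let $K$ be a Markov kernel on a countably generated measurable space, partitioned into $I_1,\dots,I_\kappa$. Let $\mu_j$ be probability measures with $\mu_j(I_j)=1$. Suppose that, for some $N\ge1$ and with $h_j(x)=K^N(x,I_j)$,*
$$\sup_x\|K^N(x,\cdot)-h(x)\cdot\mu\|_1\le\delta,\qquad\max_{i\in S,\ r\le N}\|\mu_iK^r-\mu_i\|_1\le\delta.\tag{2.2}$$
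*Then there is a generator $Q$, with $|Q|\le C_\kappa\delta/N$, such that*
$$\sup_x\ \sup_{n\ge N}\|K^n(x,\cdot)-h(x)(1+Q)^n\cdot\mu\|_1\le C_\kappa\delta .$$
*The constant $C_\kappa$ depends only on $\kappa$.*

**Remark 2.3.** Projecting on the leading eigenspace only gives an almost stochastic semigroup, which is not enough for an error linear in $\delta$. For small $a>0$, let $A$ have rows $(a-1,1,-a)$, $(0,-1,1)$ and $(0,0,0)$. All entries of $e^{tA}$ are at least $-Ca^2$, for all $t\ge0$. Yet every generator $Q$ has $|Q-A|\ge a$, and hence $\sup_t|e^{tQ}-e^{tA}|\ge a/C$.

## 3. Metastability under the resolvent approach

Define the mean and maximal one-step escape probabilities
$$\ell_\epsilon=\sum_i\int_{I_i}K_\epsilon(x,I_i^c)\,dx,\qquad q_\epsilon=\max_i\sup_{x\in I_i}K_\epsilon(x,I_i^c).$$
Applying (B3) to the indicators $\chi_{I_i}$ gives $\ell_\epsilon\le Cd_\epsilon$. To start the chain from a point, we also assume:

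**(B4)** Each $K_\epsilon(x,\cdot)$ has a density of $BV$ norm at most $B_\epsilon$, where $B_\epsilon\ge2$ and $\ell_\epsilon\log B_\epsilon\to0$.

Let $n_\epsilon=1+\lceil\log B_\epsilon/\log\gamma^{-1}\rceil$ and $h_j^\epsilon(x)=K_\epsilon^{n_\epsilon}(x,I_j)$. By (B2), the density of $X_{n_\epsilon}$ has bounded $BV$ norm. Theorem 2.1 therefore gives, for every $x\in I$ and $n\ge0$,
$$\big\|K_\epsilon^{n_\epsilon+n}(x,\cdot)-h^\epsilon(x)(1+Q_\epsilon)^n\cdot\mu\big\|_1\le C(\delta_\epsilon+\gamma^n).\tag{3.1}$$

Fix measurable wells $\mathcal E_i^\epsilon\subset I_i$, let $\Delta^\epsilon$ be the complement of their union, and fix a time scale $\beta_\epsilon$. For $\lambda>0$ and $g:S\to\mathbb R$, let $F_\epsilon$ solve
$$\big(\lambda-\beta_\epsilon(K_\epsilon-1)\big)F_\epsilon=G,\qquad G=\sum_ig(i)\chi_{\mathcal E_i^\epsilon}.$$

**Condition $\mathfrak R_{\mathcal L}$.** *For all $\lambda$, $g$ and $i$, the function $F_\epsilon$ converges uniformly on $\mathcal E_i^\epsilon$ to $[(\lambda-\mathcal L)^{-1}g](i)$.*

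This is the condition that characterises $\mathcal L$-metastability in [LMS] and [MV, Theorem 2.4]. We call the wells *admissible* if $\inf_{\mathcal E_i^\epsilon}h_i^\epsilon\to1$ and $\mu_i(\mathcal E_i^\epsilon)\to1$ for every $i$.

**Theorem 3.1.** *Assume (B1)–(B4).*

*(a) Admissible wells exist. Moreover, all wells with $\operatorname{Leb}(\Delta^\epsilon)\to0$ are admissible if $q_\epsilon\log B_\epsilon\to0$, or if $q_\epsilon\to0$ and $B_\epsilon\ell_\epsilon$ is bounded.*

*(b) For admissible wells and every scale with $\beta_\epsilon/\log B_\epsilon\to\infty$,*
$$\sup_{x\in\mathcal E_i^\epsilon}\big|F_\epsilon(x)-[(\lambda-\beta_\epsilon Q_\epsilon)^{-1}g](i)\big|\to0 .$$
*Hence $\mathfrak R_{\mathcal L}$ holds if and only if $\beta_\epsilon Q_\epsilon\to\mathcal L$.*

*(c) If $Q_\epsilon\ne0$, then $\beta_\epsilon=|Q_\epsilon|^{-1}$ is such a scale. Every sequence $\epsilon\to0$ then has a subsequence along which $\mathfrak R_{\mathcal L}$ holds for some $\mathcal L\ne0$.*

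**Remark 3.2.** The mixing bounds in (A7) and Theorem 3.4 of [MV] must be read with a factor $\|F\|$ on the right, by homogeneity. The mixing time from a point then involves $\log B_\epsilon$, which is why (B4) appears here. Their argument uses that the restricted chains mix to accuracy $\varsigma$ in $N$ steps, with $Nq_\epsilon\to0$, as is the case in their examples. If this mixing holds from every point, their coupling gives (2.2) for the invariant measures of the restricted chains, with $\delta=C(\varsigma+Nq_\epsilon)$. Theorem 2.2 thus covers that form of the hypotheses too.

## 4. Transition rates

Write $\mathbf P_\nu$ for the law of the chain started from $\nu$. The net flux at time $k$ is
$$\Phi_k^\epsilon(i,j)=\mathbf P_{\mu_i}[X_{k+1}\in I_j]-\mathbf P_{\mu_i}[X_k\in I_j].$$
The next result is a many-component, quantitative counterpart of the series in [KL2].

**Proposition 4.1.** *Under (B1)–(B3), $|Q_\epsilon|\le C\ell_\epsilon$, and $|Q_\epsilon-\Phi^\epsilon_k|\le C\ell_\epsilon(\gamma^k+\delta_\epsilon)$ for $0\le k\le k_\epsilon$.*

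### 4.1. Additive noise

For the rest of this section, $I$ is the circle and $\mathcal C$ is a finite set containing $\partial=\bigcup_i\partial I_i$. On each arc of $I\setminus\mathcal C$, the map $T$ extends to a $C^2$ map of the closure with $|T'|\ge\Lambda>1$. The chain is
$$X_{n+1}=T(X_n)+\epsilon Z_{n+1}.$$
Given the past, the law of $Z_{n+1}$ depends only on $\epsilon$ and on the arc containing $X_n$. Its first absolute moment is uniformly bounded.

Since $\|u(\cdot-a)-u\|_1\le|a|\operatorname{var}u$, assumption (B3) holds with $d_\epsilon=C\epsilon$. Translations preserve variation, so the usual branch-by-branch Lasota–Yorke estimate gives (B2) when $\Lambda>2$. If the noises have densities of uniformly bounded variation, then (B4) holds with $B_\epsilon=C/\epsilon$. We assume (B1) and (B2), and take $\gamma>1/\Lambda$ without loss of generality.

### 4.2. Noise with a fixed law

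Suppose that the $Z_n$ are independent copies of one integrable variable $Z$. Let a pair $(c,u)\in I\times(\mathbb R\setminus\{0\})$ stand for the point $c+\epsilon u$. We say that the pair *lies in $I_j$* if that point does for all small $\epsilon$. The *tangent chain* is
$$(c_{n+1},u_{n+1})=\big(T(c_n\pm),\ T'(c_n\pm)u_n+Z_{n+1}\big),$$
where $\pm$ is the sign of $u_n$. Let $H_j(c,u)$ be the probability that this chain, started at $(c,u)$, lies in $I_j$ from some time on.

**Theorem 4.2.** *The matrix $Q_\epsilon/\epsilon$ converges to the generator $\Theta$ given, for $i\ne j$, by the absolutely convergent sum*
$$\Theta(i,j)=\sum_{c\in I}\big[p_i(c-)-p_i(c+)\big]\ \mathbf E\int_0^ZH_j(c,u)\,du.\tag{4.1}$$
*Suppose also that $0\in\operatorname{supp}Z$ and $\mathbf P[Z>0]>0$. If a point $c$ has $I_i$ on its left and $I_j$ on its right, and $p_i(c-)>0$, then $\Theta(i,j)>0$. The mirror statement holds too.*

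### 4.3. Non-recurrent holes

We return to noises that may depend on the arc and on $\epsilon$. For a set $A$, let $T(A)$ denote the set of one-sided limits of $T$ at points of $A$. Put
$$\Gamma_k=\bigcup_{n=1}^kT^n(\mathcal C),\qquad\mathcal H=\{b:T(\{b\})\cap\partial\ne\emptyset\},\qquad r_k=\operatorname{dist}(\Gamma_k,\mathcal H).$$
The points of $\mathcal H$ are the infinitesimal holes. For $i\ne j$, define
$$a_\epsilon(i,j)=\epsilon\sum_b\frac{p_i(b)}{|T'(b)|}\,\mathbf E[Z_b^{\pm}].$$
Here $b$ runs over the one-sided points of $I_i$ that are mapped to an endpoint of $I_j$, and $Z_b$ is the noise at $b$. We take its positive part if $I_j$ lies to the right of that endpoint, and its negative part otherwise.

**Theorem 4.3.** *Suppose that all noises are bounded by $1$. If $r_k>0$ for every $k$, then $Q_\epsilon(i,j)=a_\epsilon(i,j)+o(\ell_\epsilon)$ for $i\ne j$. If $\inf_kr_k>0$, the error is $O(\ell_\epsilon\,\epsilon\log\epsilon^{-1})$.*

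## 5. Stochastic stability

Suppose that a generator $\Theta$ has a unique stationary law $\pi$. Then $\pi$ solves a nonsingular linear system, so it depends on $\Theta$ in a locally Lipschitz way. Theorem 2.1 gives the following.

**Corollary 5.1.** *Assume (B1)–(B3), and let $\beta_\epsilon Q_\epsilon\to\Theta$, where $\Theta$ has a unique stationary law $\pi$. Then the chain has a unique absolutely continuous invariant probability $\mu_\epsilon$, and*
$$\|\mu_\epsilon-\pi\cdot\mu\|_1\le C\big(\delta_\epsilon+|\beta_\epsilon Q_\epsilon-\Theta|\big).$$

In Theorem 4.2, the generator $\Theta$ is irreducible if $0$ is interior to the support of $Z$ and each $p_i$ has positive limits at the endpoints of $I_i$. The zero-noise limit then exists, with no condition on the singular orbits.

In Theorem 4.3, suppose that $\inf r_k>0$, that $\beta_\epsilon\ell_\epsilon$ is bounded, and that $\beta_\epsilon a_\epsilon(i,j)=\Theta(i,j)+O(\epsilon)$. Then the bound of Corollary 5.1 is $C\epsilon\log\epsilon^{-1}$. This order is optimal.

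**Proposition 5.2.** *There is a piecewise linear map with two components and $\inf r_k>0$ such that, for $Z$ uniform on $[-1,1]$,*
$$C^{-1}\epsilon\log\epsilon^{-1}\le\inf_v\|\mu_\epsilon-v\cdot\mu\|_1\le\|\mu_\epsilon-\tfrac12(\mu_1+\mu_2)\|_1\le C\epsilon\log\epsilon^{-1}.$$

In particular, $\delta_\epsilon$ cannot be replaced by $o(\delta_\epsilon)$ in Theorem 2.1, whatever generator is used. For comparison, Galatolo and Marsan [GM] proved the upper bound for a single component, and a lower bound of order $\epsilon$ in an example.

## 6. Examples

### 6.1. Expanding maps with two and three wells

In Sections 5 and 6 of [MV], the maps are piecewise linear with $\Lambda>2$ and satisfy (B1). At each hole, the noise is uniform on an interval reaching $\epsilon$ into the component and $\epsilon^q$ out of it, where $q>2$. These systems can be viewed on the circle. Theorem 3.1(a) applies to the wells used there.

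The outward part of the noise has $\epsilon\,\mathbf E[Z_b^\pm]=\epsilon^{2q-1}/(2+2\epsilon^{q-1})$, and $\ell_\epsilon$ is of order $\epsilon^{2q-1}$. Suppose that no singular orbit lands on a hole, so that all $r_k$ are positive. Theorem 4.3 and the identity $Pp_i=p_i$ show that the time scale is $\beta_\epsilon=2\epsilon^{1-2q}$. The rate $\Theta(i,j)$ is the one-sided value of $p_i$ at the common endpoint of $I_i$ and $I_j$.

For three wells, the rates between neighbours are
$$\Theta(1,2)=p_1(\tfrac13-),\quad\Theta(2,1)=p_2(\tfrac13+),\quad\Theta(2,3)=p_2(\tfrac23-),\quad\Theta(3,2)=p_3(\tfrac23+),$$
and $\Theta(1,3)=\Theta(3,1)=0$. When the four values are positive, $\pi$ is the unique probability vector that makes $\pi\cdot p$ continuous at $1/3$ and $2/3$. If moreover $\inf r_k>0$, then $\|\mu_\epsilon-\pi\cdot\mu\|_1\le C\epsilon\log\epsilon^{-1}$. Under these conditions, this answers the questions left open in [MV, Remark 6.1].

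### 6.2. A repelling fixed point on the boundary

In Theorem 4.2, let $c$ be a fixed point with $T'(c\pm)=\tau>1$, with $I_1$ on its left and $I_2$ on its right. Suppose that $p_1$ is continuous at every other point whose orbit meets $\partial$.

Put $W=\sum_{n\ge1}\tau^{-n}Z_n$, independent of $Z$. Then $H_2(c,u)=\mathbf P[u+W>0]$ for almost every $u$, and $Z+W$ has the law of $\tau W$. Hence
$$\Theta(1,2)=p_1(c-)\,\mathbf E[(Z+W)^+-W^+]=p_1(c-)(\tau-1)\,\mathbf E[W^+].$$
A formula of this type, for the sum of the two rates, is due to Keller and Liverani [KL2].

## 7. Final remarks

Estimate (8.3) below uses no special property of $BV$. If (B1)–(B4) hold in another normed space of densities, for instance in higher dimension, then (2.2) holds with $N=n_\epsilon+k_\epsilon$ and $\delta=CNd_\epsilon$. Theorem 2.2 then applies.

Theorem 2.1 reduces the whole hierarchy of time scales to that of a finite chain. However, we evaluate $Q_\epsilon$ only up to an error that is small compared with $\ell_\epsilon$. Rarer transitions are given by the construction in Section 8.2, but not in closed form. We also give no speed of convergence in Theorem 4.2, and we do not treat quenched perturbations.

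## 8. Proof of results

We drop the index $\epsilon$ from $Q_\epsilon$, $d_\epsilon$, $\delta_\epsilon$, $\ell_\epsilon$ and $\Phi_k^\epsilon$.

### 8.1. A renewal theorem with uniform constants

In this subsection, constants depend only on $\kappa$, and $\varrho>0$ is small in terms of $\kappa$. In the two lemmas, $\pi$ is the usual constant and $\eta=\pi/(2\kappa)$.

We use the theorem of Dmitriev and Dynkin [DD] (see also [Go]): every eigenvalue $\zeta$ of a $\kappa\times\kappa$ generator satisfies $\operatorname{Re}\zeta\le0$ and $|\operatorname{Im}\zeta|\le\cot(\pi/\kappa)|\operatorname{Re}\zeta|$.

**Lemma 8.1.** *If $A$ is a $\kappa\times\kappa$ generator, $\lambda\ne0$ and $|\arg\lambda|\le\pi/2+\eta$, then $|(\lambda-A)^{-1}|\le C/|\lambda|$.*

*Proof.* Let $\zeta_1,\dots,\zeta_\kappa$ be the eigenvalues of $A$. The nonzero ones make an angle of at least $\eta$ with $\lambda$, so $|\lambda-\zeta_l|\ge(|\lambda|+|\zeta_l|)/C$ for all $l$.

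Each entry of $\lambda(\lambda-A)^{-1}$ has the form $a(\lambda)/\prod_l(\lambda-\zeta_l)$, where $a$ is a polynomial of degree at most $\kappa$. For $t>0$ the matrix $t(t-A)^{-1}$ is stochastic, so $|a(t)|\le\prod_l(t+|\zeta_l|)$. Lagrange interpolation at $\kappa+1$ equally spaced points of $[0,|\lambda|]$ gives $|a(\lambda)|\le C\prod_l(|\lambda|+|\zeta_l|)$. The claim follows. ∎

**Lemma 8.2.** *Let $G_l$, $l\ge0$, be nonnegative matrices such that $M=\sum_lG_l$ is stochastic, $|G_0-1|\le\varrho$ and $|G_l|\le\varrho^l$. Define*
$$W_0=1,\qquad W_{k+1}=\sum_{l=0}^kW_{k-l}G_l .$$
*Let $N\ge1$ and $Q=(M-1)/N$. Then $|W_k-(1+Q)^{Nk}|\le C\varrho$ for all $k\ge0$.*

*Proof.* Note that $|M-1|\le3\varrho$. Let $D$ be the convex hull of the point $1$ and the disc $|z|\le\cos\eta$. Let $\Omega$ be the set of $z\ne1$ outside the interior of $D$.

Every $z\in\Omega$ has $|z|>1/2$, and satisfies $|\arg(z-1)|\le\pi/2+\eta$ or $|z-1|\ge\sin\eta$. Use Lemma 8.1 in the first case and a Neumann series in the second. This gives, on $\Omega$,
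$$|(z-M)^{-1}|\le\frac C{|z-1|},\qquad\text{and hence}\qquad|(M-1)(z-M)^{-1}|\le C .$$

Let $G(z)$ denote either $\sum_lG_lz^{-l}$ or the constant matrix $(1+Q)^N$. In the first case,
$$|G(z)-M|\le\sum_{l\ge1}\varrho^l\,l\,2^l|z-1|\le C\varrho|z-1|.$$
In the second, the binomial formula gives $G-M=E(M-1)$ with $|E|\le C\varrho$. In both cases $|(G(z)-M)(z-M)^{-1}|\le C\varrho$ on $\Omega$. So $z-G(z)$ is invertible there, and
$$\big|(z-G(z))^{-1}-(z-M)^{-1}\big|\le\frac{C\varrho}{|z-1|}.$$

For large $|z|$, the two choices of $(z-G(z))^{-1}$ are $\sum_kW_kz^{-k-1}$ and $\sum_k(1+Q)^{Nk}z^{-k-1}$. Apply Cauchy's formula to their difference. Move the contour to the boundary $\Upsilon_k$ of the union of $D$ and the disc $|z-1|\le\sin\eta/(k+1)$. We get
$$|W_k-(1+Q)^{Nk}|\le C\varrho\int_{\Upsilon_k}|z|^k\frac{|dz|}{|z-1|}.$$

The small arc contributes at most $2\pi e$ to the integral, and the arc of $|z|=\cos\eta$ at most $2\pi/\sin\eta$. On the two segments, $t=|z-1|\le\sin\eta$ and $|z|^2\le1-t\sin\eta$. Each therefore contributes at most $\int_{\sin\eta/(k+1)}^{\sin\eta}e^{-kt\sin\eta/2}\,dt/t\le C$. ∎

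**Proposition 8.3.** *Let $\mathsf P$ be the action of a Markov kernel on measures, and let $N\ge1$. Let $\mu_i,\nu_i$ be probability measures with $\|\nu_i-\mu_i\|_1\le\varrho$ and $\|\mathsf P^r\mu_i-\mu_i\|_1\le\varrho$ for $r\le N$. Suppose that there are nonnegative measures $u_{i,l}$ of mass at most $\varrho^l$, with $u_{i,0}=\nu_i$, and nonnegative matrices $G_l$, with $|G_0-1|\le\varrho$, such that*
$$\mathsf P^Nu_{i,l}=\sum_jG_l(i,j)\nu_j+u_{i,l+1}.\tag{8.1}$$
*Then $Q=(\sum_lG_l-1)/N$ is a generator, $|Q|\le3\varrho/N$, and*
$$\Big\|\mathsf P^n\mu_i-\sum_j(1+Q)^n(i,j)\mu_j\Big\|_1\le C\varrho\qquad(n\ge0).$$
*For each stationary law $\pi$ of $Q$, there is a $\mathsf P$-invariant probability within $C\varrho$ of $\pi\cdot\mu$.*

*Proof.* Taking masses in (8.1) shows that $|G_l|\le\varrho^l$ and that $M=\sum_lG_l$ is stochastic. By induction on $k$,
$$\mathsf P^{Nk}\nu_i=\sum_{l=0}^k\sum_jW_{k-l}(i,j)\,u_{j,l}.$$
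The term $l=0$ shows that $|W_k|\le1$. The other terms then have total mass at most $2\varrho$.

Write $n=Nk+r$ with $r<N$. Then $\mathsf P^n\mu_i$ is within $2\varrho$ of $\mathsf P^{Nk}\nu_i$, and $|(1+Q)^n-(1+Q)^{Nk}|\le3\varrho$. Lemma 8.2 gives the estimate.

If $\pi M=\pi$, then $u=\sum_{i,l}\pi(i)u_{i,l}$ satisfies $\mathsf P^Nu=u$ by (8.1). It is within $3\varrho$ of $\pi\cdot\mu$. Normalise $u$ and average $\mathsf P^ru$ over $0\le r<N$ to obtain the invariant probability. ∎

### 8.2. Proof of Theorem 2.1

Let $\mathcal P=P_\epsilon^{k_\epsilon}$. By (B2),
$$\|\mathcal Pf\|\le C(d\|f\|+\|f\|_1).\tag{8.2}$$
Use $P_\epsilon^n-P^n=\sum_{k<n}P_\epsilon^{n-1-k}(P_\epsilon-P)P^k$, the $L^1$ contraction, (B1) and (B3). They give
$$\|P_\epsilon^nf-m(f)\cdot p\|_1\le C(nd+\gamma^n)\|f\|,\qquad\|P_\epsilon^np_i-p_i\|_1\le Cnd.\tag{8.3}$$

*Step 1: an expansion with error $\delta^2$.* Put $\Pi f=m(f)\cdot\mathcal Pp$, $E=\mathcal P^2-\Pi$ and $\psi_j=\mathcal P^3p_j$. We have $Ef=\mathcal P(\mathcal Pf-m(f)\cdot p)$ and $\psi_j-\mathcal Pp_j=\mathcal P(\mathcal P^2p_j-p_j)$. So (8.2) and (8.3) give
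$$\|Ef\|\le C\delta\|f\|,\qquad\|\psi_j-\mathcal Pp_j\|\le C\delta .$$
From $\mathcal P^4=\mathcal P^2\Pi+\Pi E+E^2$ we obtain
$$\big\|\mathcal P^4f-\big(m(f)+m(Ef)\big)\cdot\psi\big\|\le C\delta^2\|f\|.\tag{8.4}$$

*Step 2: a common lower bound.* Define
$$\tilde\nu_j=\Big(\psi_j-\sum_{l\ne j}\psi_l-\delta\Big)^+,\qquad\nu_j=\tilde\nu_j/\|\tilde\nu_j\|_1 .$$
The sets $\{\tilde\nu_j>0\}$ are disjoint and $\|\tilde\nu_j\|\le C$. Also $\|\tilde\nu_j-p_j\|_1\le C\delta$, because $\|\psi_l-p_l\|_1\le C\delta$ and $p_j$ is the positive part of $p_j-\sum_{l\ne j}p_l$.

Let $f$ be a probability density with $\|f\|\le1/d$. By (8.2), $\|\mathcal Pf\|\le C$. On $\{\tilde\nu_j>0\}$ we have $\delta+\sum_{l\ne j}\psi_l<\psi_j$. Applying (8.4) to $\mathcal Pf$ gives, on that set,
$$\mathcal P^5f\ge m_j(\mathcal Pf)\psi_j-C\delta\sum_l\psi_l-C\delta^2\ge\big(m_j(\mathcal Pf)-C'\delta\big)\psi_j .$$
Hence $\mathcal P^5f\ge\sum_j(m_j(\mathcal Pf)-C'\delta)^+\tilde\nu_j$ almost everywhere.

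The right side has mass at least $1-\varrho_0$, where $\varrho_0=C_1\delta$ does not depend on $f$. Scale it down to mass exactly $1-\varrho_0$. This gives
$$\mathcal P^5f=s(f)\cdot\nu+\varrho_0\hat f,\qquad s_j(f)\ge0,\qquad|s_j(f)-m_j(\mathcal Pf)|\le C\delta,$$
where $\hat f$ is a probability density. Since $\delta/d\to\infty$, we have $\|\hat f\|\le C/\varrho_0\le1/d$. So the decomposition can be applied again to $\hat f$. The map $f\mapsto s(f)$ need not be linear.

*Step 3: renewal.* Put $f_{i,0}=\nu_i$ and $f_{i,l+1}=\hat f_{i,l}$. Then $u_{i,l}=\varrho_0^lf_{i,l}$ and $G_l(i,j)=\varrho_0^ls_j(f_{i,l})$ satisfy (8.1) with $N=5k_\epsilon$. By (8.3), the other hypotheses of Proposition 8.3 hold with $\varrho=C\delta$. We obtain a generator $Q$ with $|Q|\le Cd$ and
$$\Big\|P_\epsilon^np_i-\sum_j(1+Q)^n(i,j)p_j\Big\|_1\le C\delta\qquad(n\ge0).\tag{8.5}$$
For general $f$, apply (8.3) to the first $n\wedge k_\epsilon$ steps and (8.5) to the others. Since $k_\epsilon|Q|\le C\delta$, this proves (2.1).

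*Step 4: invariant densities.* An invariant probability density $p_\epsilon$ has $\|p_\epsilon\|\le C$. Indeed, approximate it in $L^1$ by $BV$ densities, apply high powers of $P_\epsilon$, and use (B2) and the lower semicontinuity of the variation.

The powers of $1+Q$ converge, since its diagonal is positive. Letting $n\to\infty$ in (2.1) shows that $p_\epsilon$ is within $C\delta$ of $\pi\cdot p$ for a stationary law $\pi$. The converse is part of Proposition 8.3.

Finally, if either system has two invariant probabilities, it has two mutually singular ones, by the Jordan decomposition of their difference. These are at distance $2$, so they cannot both be $C\delta$-close to one invariant probability of the other system. ∎

### 8.3. Proof of Theorem 2.2

We may assume that $\delta$ is small, as otherwise $Q=0$ works. Let $k(x,y)$ be a jointly measurable density, with respect to $\sum_j\mu_j$, of the absolutely continuous part of $K^N(x,\cdot)$. By (2.2),
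$$\int|k(x,y)-h_j(x)|\,\mu_j(dy)\le\delta,\qquad\int h_j\,d\mu_j\ge1-\delta .$$
For $z\in I_j$, put $b_j(z)=\int\min\{k(y,z),1\}\,\mu_j(dy)$. Then $\int(1-b_j)\,d\mu_j\le2\delta$, and
$$\int k(x,y)k(y,z)\,\mu_j(dy)\ge h_j(x)b_j(z)-\delta .$$

Let $\tilde b_j=b_j\chi_{\{b_j\ge1/2\}}$ and $c_j=\int\tilde b_j\,d\mu_j$, so that $c_j\ge1-4\delta$. The left side of the last display is at least $(h_j(x)-2\delta)^+\tilde b_j(z)$. Put $\nu_j=\tilde b_j\mu_j/c_j$ and $s_j=c_j(h_j-2\delta)^+$. Then
$$K^{2N}(x,\cdot)=s(x)\cdot\nu+R(x,\cdot),$$
where $R$ is a nonnegative kernel of mass at most $(2\kappa+4)\delta$. Moreover $\|\nu_j-\mu_j\|_1\le8\delta$ and $|s_j-h_j|\le6\delta$.

Apply Proposition 8.3 with $2N$ in place of $N$, with $u_{i,l}=\nu_iR^l$, $G_l(i,j)=\int s_j\,du_{i,l}$ and $\varrho=C_\kappa\delta$. For $n\ge N$, the measure $K^n(x,\cdot)$ is within $\delta$ of $(h(x)\cdot\mu)K^{n-N}$. The theorem follows, since $N|Q|\le C_\kappa\delta$. ∎

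### 8.4. Proof of Proposition 4.1

Let $\phi_j=K_\epsilon\chi_{I_j}-\chi_{I_j}$. Then $\sum_j\|\phi_j\|_1=2\ell$ and $\Phi_n(i,j)=\int\phi_jP_\epsilon^np_i$. In particular $|\Phi_n|\le C\ell$.

The function in (8.5) has bounded $BV$ norm. By (B2), its image under $P_\epsilon^k$ has supremum norm at most $C(\gamma^k+\delta)$. Hence
$$|\Phi_{n+k}-(1+Q)^n\Phi_k|\le C\ell(\gamma^k+\delta).$$
Sum this over $n<L$, and put $\Sigma=\sum_{n<L}(1+Q)^n$. The fluxes telescope. By (8.5) and $k|Q|\le C\delta$,
$$\sum_{n<L}\Phi_{n+k}=(1+Q)^L-1+O(\delta)=\Sigma Q+O(\delta).$$
Therefore $|\Sigma(Q-\Phi_k)|\le C\delta+CL\ell(\gamma^k+\delta)$.

If $|Q|+\ell=0$ there is nothing to prove. Otherwise take $L=\lfloor1/(2|Q|+2\ell)\rfloor$. Then $|\Sigma/L-1|\le1/2$, so
$$|Q-\Phi_k|\le C\delta|Q|+C\ell(\gamma^k+\delta).$$
Since $|\Phi_k|\le C\ell$, this first gives $|Q|\le C\ell$ and then the stated bound. ∎

### 8.5. Proof of Theorem 3.1

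(a) A chain with density $f$ changes component at the next step with probability at most $\ell\|f\|_\infty$. Hence $\int(1-h_i^\epsilon)\,d\mu_i\le Cn_\epsilon\ell\to0$. By Markov's inequality, the wells $\{x\in I_i:1-h_i^\epsilon(x)\le\sqrt{n_\epsilon\ell}\}$ are admissible.

For $x\in I_i$ we have $1-h_i^\epsilon(x)\le n_\epsilon q_\epsilon$. By (B2) we also have, for every $k\ge1$,
$$1-h_i^\epsilon(x)\le kq_\epsilon+C\ell(B_\epsilon\gamma^k+n_\epsilon).$$
These two bounds prove the second assertion.

(b) Write $\beta=\beta_\epsilon$. Since $K_\epsilon F_\epsilon-F_\epsilon=(\lambda F_\epsilon-G)/\beta$, we have $\|K_\epsilon^{n_\epsilon}F_\epsilon-F_\epsilon\|_\infty\le Cn_\epsilon/\beta$. With $z=\beta/(\lambda+\beta)$,
$$K_\epsilon^{n_\epsilon}F_\epsilon=\frac1{\lambda+\beta}\sum_{n\ge0}z^nK_\epsilon^{n_\epsilon+n}G .$$
Inserting (3.1) gives, uniformly in $x\in I$,
$$F_\epsilon(x)=h^\epsilon(x)(\lambda-\beta Q)^{-1}g+O\big(\delta+\max_i\mu_i(\Delta^\epsilon)+n_\epsilon/\beta\big).$$
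The claim follows from admissibility and $|(\lambda-\beta Q)^{-1}|\le1/\lambda$. The matrices $(\lambda-\beta Q)^{-1}$ converge to $(\lambda-\mathcal L)^{-1}$ exactly when $\beta Q\to\mathcal L$.

(c) By Proposition 4.1 and (B4), $|Q|\log B_\epsilon\to0$. The generators of norm one form a compact set. ∎

### 8.6. Proof of Theorem 4.2

*Finite times.* Fix $c$. Given the noises, each $u_n$ is a piecewise affine function of $u_0=u$ with nonzero slopes. So, for almost every $u$, almost surely no $u_n$ vanishes.

Start the true chain at $c+\epsilon u$ and use the same noises. By induction, $X_n=c_n+\epsilon u_n+o(\epsilon)$ for each fixed $n$. Hence $K_\epsilon^k(c+\epsilon u,I_j)$ converges to the probability $H_{j,k}(c,u)$ that $(c_k,u_k)$ lies in $I_j$.

Now $P_\epsilon p_i=\mathbf E\,p_i(\cdot-\epsilon Z)$. Integrating by parts against the derivative measure $dp_i$,
$$\frac{\Phi_k(i,j)}\epsilon=\frac1\epsilon\int K_\epsilon^k(y,I_j)(P_\epsilon p_i-p_i)(y)\,dy=-\int dp_i(c)\ \mathbf E\int_0^ZK_\epsilon^k(c+\epsilon u,I_j)\,du .$$
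By dominated convergence, this tends to
$$\Theta_k(i,j)=-\int dp_i(c)\ \mathbf E\int_0^ZH_{j,k}(c,u)\,du .$$
The measure $dp_i$ is carried by the closure of $I_i$. If $c\in I_i$ and no one-sided iterate of $c$ meets $\partial$, the tangent chain stays in $I_i$. Only countably many points have an iterate in $\partial$. So, for $j\ne i$, only the atoms of $dp_i$ contribute.

*Long times.* Start the true chain uniformly in $c+\epsilon[-R,R]$, where $R\ge1$. This density has $BV$ norm at most $C/\epsilon$. By (B2) and $\ell\le C\epsilon$, the chain changes component at step $n$ with probability at most $C\gamma^n+C\epsilon$.

Letting $\epsilon\to0$, the tangent chain with $u$ uniform in $[-R,R]$ does so with probability at most $C\gamma^n$. By the Borel–Cantelli lemma, $H_{j,k}(c,u)\to H_j(c,u)$ for almost every $u$. Thus $\Theta_k\to\Theta$. Proposition 4.1 gives $\limsup_{\epsilon\to0}|Q/\epsilon-\Theta_k|\le C\gamma^k$ for every $k$, which proves (4.1).

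*Positivity.* We first record a fact about the tangent chain. On the event $\sum_{l\ge1}\Lambda^{-l}|Z_l|<|u_0|$, the noise never reverses a sign, by induction on $l$. The chain then follows a one-sided orbit of $T$ and never changes component. This event has positive probability, because $0\in\operatorname{supp}Z$ and $Z$ is integrable.

Next, $p_i(c-)=\sum_yp_i(y)/|(T^n)'(y)|$, where $y$ runs over the one-sided $n$-th preimages of $c-$. The weights are at most $\Lambda^{-n}$ and their sum is bounded, and $p_i$ is bounded. So there is $a>0$ such that the number of $y$ with $p_i(y)\ge a$ tends to infinity with $n$.

Fix $n$ so that this number exceeds $(4/a)\sup_{\epsilon,l}\operatorname{var}(P_\epsilon^lp_i)$. Choose disjoint arcs adjacent to these $y$, on the appropriate sides, on which $p_i\ge3a/4$. For fixed $l$, we have $P_\epsilon^lp_i\to p_i$ in $L^1$. So, for small $\epsilon$, the function $P_\epsilon^lp_i$ exceeds $a/2$ somewhere on each arc. By the bound on its variation, it is at least $a/4$ throughout one of them.

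Choose $z>0$ with $\mathbf P[Z>2z]>0$. Start the tangent chain at one of these $y$, on its side, with $|u_0|\in[t,2t]$ for a small fixed $t>0$. The following three events occur together with probability bounded below:

- The first $n-1$ noises are so small that the chain follows the orbit of $y$, and $u_n-Z_n\in(-z,0)$.
- $Z_n>2z$, so that $c_n=c$ and $u_n>z$.
- $\sum_{l\ge1}\Lambda^{-l}|Z_{n+l}|<z$, so that the chain stays in $I_j$.

Hence there is $a'>0$ such that, for all $l$ and all $k\ge l+n$,
$$\liminf_{\epsilon\to0}\ \epsilon^{-1}\,\mathbf P_{\mu_i}\big[X_{l+n-1}\in I_i;\ X_{l+n},\dots,X_k\in I_j\big]\ge a'.$$
These events are disjoint for different $l$. Since $\mathbf P_{\mu_i}[X_k\in I_j]=\sum_{l<k}\Phi_l(i,j)$, we get $\sum_{l<k}\Theta_l(i,j)\ge(k-n)a'$. Dividing by $k$ and letting $k\to\infty$ gives $\Theta(i,j)\ge a'$. ∎

### 8.7. Proof of Theorem 4.3

The functions $\phi_j$ of Section 8.4 vanish outside the $\epsilon$-neighbourhood of $\mathcal H$. We estimate $P_\epsilon^kp_i-p_i$ on this neighbourhood, for $1\le k\le k_\epsilon$ with $r_{2k}\ge2\epsilon$.

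*Step 1: transport of the derivative.* For $f\in BV$ and an arc $J=(a,a')$ of $I\setminus\mathcal C$, the product rule gives the inequality of measures
$$|dP(f\chi_J)|\le T_*\big(\chi_J|T'|^{-1}|df|\big)+CP(|f|\chi_J)\,dx+\|f\|_\infty\,\alpha_J,\tag{8.6}$$
where $\alpha_J$ is the sum of the unit masses at $T(a+)$ and $T(a'-)$. Sum over $J$ and iterate, using $Pp_i=p_i$. As in [GHW], we obtain
$$|dp_i|\le\sum_J|dP(p_i\chi_J)|\le C\,dx+\sum_{n\ge1}\sigma_n,\tag{8.7}$$
where $\sigma_n$ is carried by $\Gamma_n$ and has mass at most $C\Lambda^{-n}$. Consequently
$$|P_\epsilon p_i-p_i|\le F+C\Lambda^{-k},\qquad F(y)=C\epsilon+\sum_{n\le k}\sigma_n([y-\epsilon,y+\epsilon]).$$
Here $\|F\|_1\le C\epsilon$ and $\|F\|\le C$. The measure $|dF|$ is carried by the $\epsilon$-neighbourhood of $\Gamma_k$.

*Step 2: a weight.* Let $D=\|T''\|_\infty$ and $L=D/(\Lambda-1)$. Put $w_n(x)=t/(1+Lt)$, where $t=\operatorname{dist}(x,\Gamma_n)$. This function is $1$-Lipschitz and nonincreasing in $n$.

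If $x\notin\mathcal C$, the closure of its arc contains a point of $\Gamma_n\cup\mathcal C$ within distance $t$ of $x$. Hence $\operatorname{dist}(Tx,\Gamma_{n+1})\le|T'(x)|\,t(1+Dt)$. For $t>0$, this gives
$$\frac1{w_{n+1}(Tx)}\ge\frac{1-Dt}{|T'(x)|\,t}+L\ge\frac1{|T'(x)|\,w_n(x)} .$$
Thus $w_{n+1}\circ T\le|T'|\,w_n$ outside $\mathcal C$.

For a nonnegative measure $\nu$, let $\mathcal M\nu=\int_{I\setminus\mathcal C}|T'(x)|^{-1}K_\epsilon(x,\cdot)\,\nu(dx)$. The operator $\mathcal M$ contracts mass by the factor $\Lambda^{-1}$, and the noise moves points by at most $\epsilon$. Iterating the inequality for $w_n$ therefore gives
$$\int w_{n+l}\,d\mathcal M^l\nu\le\int w_n\,d\nu+C\epsilon\|\nu\|_1\qquad(l\ge0).\tag{8.8}$$

*Step 3: a bound near the holes.* Let $f_n=P_\epsilon^nF$. By (8.6),
$$|df_n|\le\mathcal M^n|dF|+\sum_{l=1}^n\mathcal M^{n-l}\big(Cf_l\,dx+\|f_{l-1}\|_\infty\,\alpha\big),$$
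where $\alpha$ has bounded mass and is carried by the $\epsilon$-neighbourhood of $\Gamma_1$. Let $n\le k$, and integrate $w_{2k}$ against the three kinds of terms.

- The first term gives at most $C\epsilon$, by (8.8).
- The terms $f_l\,dx$ give at most $C\sum_l\Lambda^{l-n}\|F\|_1\le C\epsilon$.
- The terms $\alpha$ give at most $C\epsilon\sum_l\|f_{l-1}\|_\infty$, by (8.8). This is at most $C\epsilon$, because $\|f_l\|_\infty\le C\gamma^l+C\epsilon$ by (B2).

Hence $\int w_{2k}|df_n|\le C\epsilon$. On an arc of radius $r_{2k}/2$ about a hole, $w_{2k}\ge r_{2k}/C$. So both the variation and the mean of $f_n$ on this arc are at most $C\epsilon/r_{2k}$, and therefore so is $f_n$.

*Step 4: conclusion.* We have $|P_\epsilon^kp_i-p_i|\le\sum_{n<k}P_\epsilon^n|P_\epsilon p_i-p_i|$ and $\|P_\epsilon^n1\|_\infty\le C$. Thus $|\Phi_k-\Phi_0|\le C\ell(k\epsilon/r_{2k}+k\Lambda^{-k})$. By Proposition 4.1,
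$$|Q-\Phi_0|\le C\ell\,\big(\gamma^k+\delta+k\epsilon/r_{2k}\big).$$
If all $r_k$ are positive, let $\epsilon\to0$ and then $k\to\infty$. If $\inf r_k>0$, take $k=k_\epsilon$.

It remains to evaluate $\Phi_0(i,j)=\int p_i(x)K_\epsilon(x,I_j)\,dx$. On each side $b$ of a hole, use the distance from $T(x)$ to the boundary as the variable. That side contributes $\epsilon\,\mathbf E[Z_b^\pm]\big(p_i(b)/|T'(b)|+o(1)\big)$. The same computation without $p_i$ shows that $\epsilon\,\mathbf E[Z_b^\pm]\le C\ell$. If $\inf r_k>0$, then $p_i$ is Lipschitz near $\mathcal H$ by (8.7), and the $o(1)$ is $O(\epsilon)$. ∎

### 8.8. Proof of Proposition 5.2

On the circle, take $I_1=[0,\frac12)$ and $I_2=[\frac12,1)$. Let $T(x+\frac12)=T(x)+\frac12$ and $|T'|=4$, with $T$ defined on $I_1$ as follows.

- On $[\frac14,\frac12)$, it is continuous, fixes $\frac14$, and has four branches onto $[\frac14,\frac12]$.
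- On $[\frac7{32},\frac14)$, it is $T(x)=4x-\frac34$.
- Each of the seven intervals $[\frac l{32},\frac{l+1}{32})$, $0\le l\le6$, is mapped increasingly onto $[\frac14,\frac38)$.

The part of a density lying in $[0,\frac14)$ decays like $4^{-n}$ in $BV$. The four full branches contract variation on $[\frac14,\frac12)$ by a factor $4$. So (B1) holds with $p_1=4\chi_{[1/4,1/2)}$, and (B2) holds because $\Lambda=4$.

Modulo $\frac12$, we have $\Gamma_k=\{\frac18,\frac14,\frac38,\frac12\}$ and $\mathcal H=\{\frac5{16},\frac7{16}\}$. Also $a_\epsilon(1,2)=a_\epsilon(2,1)=\epsilon$. Theorem 4.3 and Corollary 5.1 give the upper bound.

Let $\bar p=(p_1+p_2)/2$, and let $p_\epsilon$ be the invariant density. By (B2), $\|p_\epsilon-P_\epsilon^k\bar p\|_\infty\le C(\gamma^k+\delta)$. The jumps of $\bar p$ lie in the forward invariant set $\frac14\mathbb Z$. So, for fixed $k$, we have $P_\epsilon^k\bar p=\bar p$ outside an $O(\epsilon)$-neighbourhood of that set. Taking $k$ large shows that $p_\epsilon\ge1$ near $\frac38$.

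Consider the stationary chain indexed by $\mathbb Z$, and the events
$$E_l=\big\{|X_{-l}-\tfrac38|\le\epsilon/40,\ Z_{-l+1}\le-\tfrac35\big\},\qquad1\le l\le\log_5\frac1{32\epsilon}.$$
Each has probability at least $\epsilon/100$. On $E_l$, put $Y_n=\frac14-X_{-l+n}$. Then $Y_1\in[\epsilon/2,\epsilon]$, and $|Y_{n+1}-4Y_n|\le\epsilon$ as long as $0<Y_n\le1/32$. By induction, $\epsilon/2\le Y_n\le5^{n-1}\epsilon$ for $n\le l$.

Thus $X_{-l+1},\dots,X_0$ lie in $A=[\frac7{32},\frac14)$, while $X_{-l}$ does not. The events $E_l$ are therefore disjoint, and $\mu_\epsilon(A)\ge C^{-1}\epsilon\log\epsilon^{-1}$. Since $\mu_1(A)=\mu_2(A)=0$, the lower bound follows. ∎
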